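\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathcal G}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\id}{{\mathrm{id}}}

\begin{document}

\title{On the generalized Bohr compactification of a countable group}
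\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine Glasner's generalized Bohr compactification, that is, the largest Hausdorff quotient of the Ellis group, for every countable discrete group $G$. If $G$ is not strongly amenable, it is the ordinary Bohr compactification of a semidirect product of the hyper-FC-centre of $G$ with the free group $\F_\infty$ of countably infinite rank. In particular, all countably infinite ICC groups have the same generalized Bohr compactification, namely $b\F_\infty$. The canonical map onto the Bohr compactification of $G$ is injective exactly when $G$ is strongly amenable.

For ICC groups and for maximally almost periodic groups, we also compute the structure groups at all countable levels of the canonical PI tower of the universal minimal flow. For example, for $G=\Z$ each of them after the first is isomorphic to $b\F_\infty$.
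\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a countable discrete group. A \emph{flow} is a compact Hausdorff space on which $G$ acts by homeomorphisms. A \emph{group extension} of a minimal flow $X$ is a minimal flow $Y$ with a free continuous right action of a compact group $K$, commuting with $G$, such that $Y/K=X$. We are concerned with the following objects:

\begin{itemize}
\item the Bohr compactification $\bb\colon G\to bG$, which is the universal group extension of the one-point flow,
\item the universal minimal proximal flow $\Pi(G)$; the group $G$ is called \emph{strongly amenable} if $\Pi(G)$ is a point,
\item the \emph{generalized Bohr compactification} $K(G)$, which is the structure group of the universal group extension of $\Pi(G)$.
\end{itemize}

The group $K(G)$ was introduced by Glasner in 1976 \cite[Chapter VIII]{Gl}, and it comes with a canonical epimorphism $\delta\colon K(G)\to bG$. It is the first compact group that one meets in the structure theory of minimal flows of Ellis, Glasner and Shapiro \cite{EGS}. Namely, let $\E$ be the Ellis group of $\beta G$ with the $\tau$-topology, and let $\E'$ be its derived subgroup in the sense of that theory, so that $\E/\E'$ is the largest Hausdorff quotient of $\E$. Then $K(G)\cong\E/\E'$ \cite[Theorem IX.4.2]{Gl}. The further quotients $\E'/\E'',\dots$ are the structure groups at the higher levels of the canonical PI tower of the universal minimal flow.

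More recent interest in $K(G)$ comes from model theory. Let $G^*$ be a monster model of $G$ expanded by predicates for all subsets. Krupi\'nski and Pillay \cite[Theorem 0.1]{KP1} factored $\delta$ through the quotients by the model-theoretic connected components:
\begin{equation}\label{eq:KP}
K(G)\overset{\bar f}{\longrightarrow} G^*/{G^*}^{000}\longrightarrow G^*/{G^*}^{00}=bG.
\end{equation}

Little has been known about the group $K(G)$ itself. If $G$ is strongly amenable, then $K(G)=bG$, and the strongly amenable countable groups were characterized by Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV}. It is observed in \cite{KP1} that $\delta$ fails to be injective whenever ${G^*}^{000}\ne{G^*}^{00}$. This gives no information for amenable groups, for which the two components coincide \cite{KP2}. On the other hand, amenability does imply that the analogue of $\delta$ is an isomorphism for groups definable in NIP theories \cite{CS}, and Hoffmann and Krupi\'nski have just extended this to tame hereditarily amenable flows \cite{HK}. As far as we know, $K(G)$ has not been identified for any countable group which is not strongly amenable. So the basic problem about it is the following.

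\begin{question}\label{q:main}
What is $K(G)$ for a countable group $G$? For which $G$ is $\delta$ an isomorphism? Is amenability sufficient?
\end{question}

We answer all three parts. In Section \ref{sec:main}, we prove that $K(G)\cong b\F_\infty$ for every countably infinite ICC group $G$, where $\F_\infty$ is the free group of countably infinite rank. The theorem behind this (Theorem \ref{thm:main}) applies to all countable levels of the PI tower, and so it also gives new information for $G=\Z$. In Section \ref{sec:ext}, we treat an arbitrary countable $G$ which is not strongly amenable. We prove that
\[K(G)\cong b(H\rtimes \F_\infty),\]
where $H$ is the hyper-FC-centre of $G$ and $\F_\infty$ acts on $H$ by conjugation through an epimorphism onto $G$ (Theorem \ref{thm:general}). It follows that $\delta$ is injective only for strongly amenable groups (Corollary \ref{cor:char}). Section \ref{sec:examples} contains examples.

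The proof adapts ideas from two areas. The recognition of a free group through embedding problems goes back, for profinite groups, to Iwasawa, Mel'nikov and Chatzidakis (see \cite[Chapters 24 and 25]{FJ}). Large independent families of solutions are used in the same way in the theory of semi-free profinite groups \cite{BHH}. We solve the embedding problems by means of the theorem of Sullivan, Weiss and Wright \cite{SWW}, changing a cocycle on small towers. Such constructions of ergodic cocycles are classical; see \cite{JP,GW} for measure and \cite{GKS} for Baire category.

We now fix conventions and recall the facts that will be needed. Compact groups are Hausdorff, homomorphisms between them are continuous, and finite groups count as Lie groups. We write $\cc=2^{\aleph_0}$. An extension of flows is \emph{proximal} if any two points in the same fibre are proximal. General references are \cite{Au,Gl}.

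\begin{fact}\label{fact:ED}
Let $X$ be an extremally disconnected minimal flow, and $q\colon X\to W$ a factor map.
\begin{enumerate}
\item[(i)] Every continuous map from a compact space onto $X$ has a continuous section.
\item[(ii)] The Gleason cover $\widehat W$ of $W$ is an extremally disconnected minimal flow, and each of its non-empty open subsets contains the preimage of a non-empty open subset of $W$. The map $q$ factors canonically through $\widehat W$.
\item[(iii)] Preimages under $q$ of meagre sets are meagre. If $f$ is a Borel map from a comeagre Borel subset of $W$ to a compact metrizable space, then $f\circ q$ agrees outside a meagre set with a unique continuous map on $X$.
\end{enumerate}
\end{fact}

For (i) and the Gleason cover see \cite{Gle}. Factor maps of minimal flows send non-empty open sets to sets with non-empty interior, so preimages of nowhere dense sets are nowhere dense. Hence $U\mapsto\overline{q^{-1}[U]}$ embeds the regular open algebra of $W$ in the clopen algebra of $X$, which gives the map $X\to\widehat W$. In (iii), $f\circ q$ is continuous on a dense $G_\delta$ set, and $X$ is the Stone--\v{C}ech compactification of each of its dense subsets.

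\begin{fact}\label{fact:prox}
Every minimal flow $Y$ has a minimal proximal extension $\Pi(Y)$ which maps, over $Y$, onto every minimal proximal extension of $Y$. The flow $\Pi(Y)$ is extremally disconnected, and every automorphism of $Y$ lifts to an automorphism of $\Pi(Y)$.
\end{fact}

Here $\Pi(Y)$ is a minimal subflow of the fibre product of all minimal proximal extensions of $Y$. The last two assertions follow from universality, because there is at most one map over $Y$ between two such extensions, and the Gleason cover of $\Pi(Y)$ is one of them.

\begin{fact}[{\cite{SWW}; see also \cite[Theorems 6.6 and 12.1]{KM}}]\label{fact:SWW}
For every metrizable flow $W$ there are an invariant comeagre Borel set $W_0\subseteq W$ and a Borel automorphism $T$ of $W_0$ whose orbits are exactly the $G$-orbits in $W_0$.
\end{fact}

The \emph{FC-centre} of a group consists of the elements with finite conjugacy class. A non-trivial group is \emph{ICC} if its FC-centre is trivial. Put $H_0=\{1\}$, let $H_{\eta+1}/H_\eta$ be the FC-centre of $G/H_\eta$, and take unions at limit ordinals. The union $H$ of all $H_\eta$ is the \emph{hyper-FC-centre} of $G$. Thus $G/H$ is trivial or ICC.

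\begin{fact}\label{fact:ICC}
\begin{enumerate}
\item[(i)] \cite{FTV} The group $H$ acts trivially on $\Pi(G)$, and $G$ is strongly amenable if and only if $G=H$.
\item[(ii)] \cite{GTWZ} A countable ICC group $G$ acts freely on $\Pi(G)$.
\end{enumerate}
\end{fact}

\section{Structure groups and cocycles}\label{sec:main}

We first describe group extensions in terms of cocycles and state Theorem \ref{thm:main}. Its proof needs a characterization of Bohr compactifications of free groups (Proposition \ref{prop:unique} and Lemma \ref{lem:free}) and a lifting lemma for cocycles (Lemma \ref{lem:lift}). The section ends with the two main cases in which the theorem applies.

Let $Z$ be a minimal flow and $L$ a compact group. A \emph{cocycle} is a continuous map $c\colon G\times Z\to L$ with $c(gg',z)=c(g,g'z)c(g',z)$. We regard it also as a cocycle on every extension of $Z$. The cocycle $(g,z)\mapsto\bb(g)$ is denoted by $\bb$. The flow $Z\times_cL$ is the space $Z\times L$ with the action
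\[g(z,l)=(gz,c(g,z)l).\]
Right translations by $L$ commute with $G$ and are transitive on the fibres. So $Z\times_cL$ is a disjoint union of minimal subflows, which $L$ permutes transitively. We write $\sim$ for the relation of lying in the same minimal subflow. It is invariant under right translations. Put
\[R(c,z)=\{l\in L:(z,1)\sim(z,l)\}.\]
This is a closed subgroup of $L$ whose conjugacy class does not depend on $z$. The orbit closure of $(z,1)$ is a group extension of $Z$ with group $R(c,z)$.

For a closed normal subgroup $N$ of $L$, we say that $c$ is \emph{$N$-full on $Z$} if $N\leq R(c,z)$. Equivalently, every minimal subflow of $Z\times_cL$ is $N$-invariant.

\begin{remark}\label{rem:full}
Let $c$ and $N$ be as above.
\begin{enumerate}
\item[(i)] Suppose that for every non-empty open $U\subseteq Z$ and every open $V\subseteq L$ meeting $N$ there are $g\in G$ and $z\in U\cap g^{-1}U$ with $c(g,z)\in V$. Then $c$ is $N$-full on $Z$.
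\item[(ii)] If $c$ is $N$-full on $Z$, then it is $N$-full on every minimal proximal extension $Z'$ of $Z$.
\item[(iii)] If $c$ is $N$-full on each member of an inverse system of minimal extensions of $Z$, then it is $N$-full on the inverse limit.
\end{enumerate}
\end{remark}

\begin{proof}
(i) Fix $z\in Z$ and $n\in N$. There are nets with $z_i\to z$, $g_iz_i\to z$ and $c(g_i,z_i)\to n$. Fix a minimal subflow $P$ of $Z\times_cL$ and choose $l_i$ with $(z_i,l_i)\in P$. We may assume that $l_i\to l$. Then $(z,l)$ and $(z,nl)$ lie in $P$, so $(z,1)\sim(z,n)$.

(ii) Let $P\subseteq Z'\times_cL$ be minimal, $(z',l)\in P$ and $n\in N$. The sets $P$ and $Pn$ have the same image in $Z\times_cL$. So $(z'',l)\in Pn$ for some $z''$ in the fibre of $z'$. Since $c$ is defined on $Z$, the points $(z',l)$ and $(z'',l)$ are proximal. Hence $P=Pn$.

(iii) A closed subset of an inverse limit is the inverse limit of its projections.
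\end{proof}

Let $X$ be an extremally disconnected minimal flow with a base point $x_*$. Form the fibre product of all pointed group extensions of $(X,x_*)$, and let $Y$ be the orbit closure of its base point $y_*$. Then $Y$ is a group extension of $X$, say with group $K$, and it has a unique pointed $G$-map onto every pointed group extension of $X$. It is called the \emph{universal group extension} of $X$ \cite[Chapter VIII]{Gl}. By Fact \ref{fact:ED}(i), we may write $Y=X\times_\sigma K$ and $y_*=(x_*,1)$ for a cocycle $\sigma$.

\begin{remark}\label{rem:univ}
Keep this notation.
\begin{enumerate}
\item[(i)] Every cocycle $c\colon G\times X\to L$ determines a homomorphism $\varphi_c\colon K\to L$ with image $R(c,x_*)$. We have $\varphi_\sigma=\id$, and $\varphi_{\psi\circ c}=\psi\circ\varphi_c$ for every homomorphism $\psi$ from $L$ to a compact group. If $gx_*=x_*$, then $\varphi_c(\sigma(g,x_*))=c(g,x_*)$.
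\item[(ii)] Every automorphism of $X$ lifts to an automorphism of $Y$.
\end{enumerate}
\end{remark}

\begin{proof}
(i) There is a unique $G$-map $f\colon Y\to X\times_cL$ with $f(y_*)=(x_*,1)$. For $k\in K$, the element $l$ with $f(yk)=f(y)l$ is a continuous $G$-invariant function of $y$. So it is a constant, which we call $\varphi_c(k)$. The stated properties follow from this description and the uniqueness of $f$.

(ii) Let $\theta$ be an automorphism. Composing $Y\to X$ with $\theta^{\mp1}$ gives group extensions of $X$. So, by universality, there are endomorphisms of $Y$ covering $\theta^{\pm1}$. Both of their composites cover the identity, and hence, by minimality, they are right translations.
\end{proof}

We now define pointed flows $(X_\alpha,x_\alpha)$ by recursion, choosing the base points coherently:
\begin{itemize}
\item $X_0=\Pi(G)$,
\item $Y_\alpha=X_\alpha\times_{\sigma_\alpha}K_\alpha$ is the universal group extension of $X_\alpha$, with base point $(x_\alpha,1)$, and $X_{\alpha+1}=\Pi(Y_\alpha)$,
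\item $X_\alpha=\Pi\bigl(\varprojlim_{\beta<\alpha}X_\beta\bigr)$ for limit $\alpha$.
\end{itemize}
This is the canonical PI tower of the universal minimal flow \cite{EGS}, and $K_0=K(G)$. By Remark \ref{rem:full}(ii) for the one-point flow, the cocycle $\bb$ is $bG$-full on $X_0$. The resulting epimorphism $\varphi_\bb\colon K(G)\to bG$ is the map $\delta$.

Call an epimorphism $\mu\colon F\to Q$ from a countable free group a \emph{redundant presentation} if it sends infinitely many elements of some basis to $1$. In that case $F\cong\F_\infty$.

\begin{theorem}\label{thm:main}
Let $G$ be a countably infinite group and $\alpha$ a countable ordinal. Assume that:
\begin{enumerate}
\item[(i)] $G$ acts freely on $X_\alpha$,
\item[(ii)] $K_\beta$ is infinite for every $\beta<\alpha$.
\end{enumerate}
Then $K_\alpha\cong b\F_\infty$ as topological groups.

If moreover $\alpha=0$, then for every redundant presentation $\mu\colon F\to G$ there is an isomorphism $\iota\colon bF\to K(G)$ with $\delta\circ\iota=b\mu$.
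\end{theorem}

We begin with the part of the argument which concerns only compact groups. From now on, $I$ denotes the set $2^{\N}$ of infinite binary sequences, so $|I|=\cc$.

\begin{definition}
An epimorphism $\delta\colon K\to D$ of compact groups is \emph{rich} if $K$ has weight at most $\cc$ and the following holds. For all epimorphisms $\varphi\colon K\to A$ and $p\colon B\to A$ with $B$ a compact Lie group, there is a homomorphism $\psi=(\psi_t)_{t\in I}\colon K\to B^I$ such that
\[p\circ\psi_t=\varphi\ \text{ for all }t\in I,\qquad\text{and}\qquad(\ker p)^I\subseteq\psi[\ker\delta].\]
\end{definition}

\begin{proposition}\label{prop:unique}
If $\delta\colon K\to D$ and $\delta'\colon K'\to D$ are rich, then there is an isomorphism $\iota\colon K\to K'$ with $\delta'\circ\iota=\delta$.
\end{proposition}

\begin{proof}
By a \emph{Lie kernel} we mean the kernel of a homomorphism to a compact Lie group.

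\begin{claim}
Let $P=\ker\delta\cap\bigcap_{i\in S}P_i$, where the $P_i$ are Lie kernels in $K$ and $|S|<\cc$. Let $r\colon C\to K/P$ be an epimorphism of compact groups such that $\ker r$ meets some Lie kernel in $C$ trivially. Then there is an epimorphism $\chi\colon K\to C$ such that $r\circ\chi$ is the quotient map and $\ker\chi$ is the intersection of $P$ with a Lie kernel.
\end{claim}

\begin{proof}[Proof of the claim]
Take an epimorphism $\lambda\colon C\to B$ onto a Lie group which is injective on $\ker r$. Put $N=\lambda[\ker r]$ and $A=B/N$, and let $p\colon B\to A$ be the quotient map. Then $\lambda$ induces an epimorphism $K/P\to A$, and $(r,\lambda)$ identifies $C$ with the fibre product $(K/P)\times_AB$. Let $\varphi\colon K\to A$ be the composite, and take $\psi$ as in the definition of richness. It suffices to find $t$ with $\psi_t[P]=N$, for then $\chi(k)=(kP,\psi_t(k))$ is as required.

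For finite $S'\subseteq S$ put $P_{S'}=\ker\delta\cap\ker\varphi\cap\bigcap_{i\in S'}P_i$. These groups form a downward directed family with intersection $P$, and $\psi[P_\emptyset]=N^I$. The group $N^I/\psi[P_{S'}]$ is a quotient of the Lie group $P_\emptyset/P_{S'}$, so it has no small subgroups. Hence there is a finite set $I_{S'}\subseteq I$ such that $\psi[P_{S'}]$ contains all elements of $N^I$ which are trivial on $I_{S'}$.

There are fewer than $\cc$ sets $S'$, so some $t\in I$ belongs to no $I_{S'}$. Then $\psi_t[P_{S'}]=N$ for all $S'$, and $\psi_t[P]=N$ by compactness.
\end{proof}

By the Peter--Weyl theorem and the bound on the weight, there are families $(L_\xi)_{\xi<\cc}$ and $(L'_\xi)_{\xi<\cc}$ of Lie kernels in $K$ and $K'$ with trivial intersections. For $\xi\le\cc$ we construct decreasing closed normal subgroups $M_\xi\leq K$ and $M'_\xi\leq K'$, together with compatible isomorphisms $K/M_\xi\to K'/M'_\xi$. We start from $M_0=\ker\delta$, $M'_0=\ker\delta'$ and the identity of $D$. At each successor step, both subgroups will be intersected with two more Lie kernels, so the claim is applicable at every $\xi<\cc$.

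Given stage $\xi$, apply the claim to $K'$ and the epimorphism
\[K/(M_\xi\cap L_\xi)\longrightarrow K/M_\xi\cong K'/M'_\xi.\]
We get a compatible isomorphism $K/(M_\xi\cap L_\xi)\cong K'/M'$, where $M'$ is the intersection of $M'_\xi$ with a Lie kernel. Put $M'_{\xi+1}=M'\cap L'_\xi$. Now apply the claim to $K$ and $K'/M'_{\xi+1}\to K/(M_\xi\cap L_\xi)$. This gives $M_{\xi+1}\leq M_\xi\cap L_\xi$ and the next isomorphism.

At limit stages take intersections of the subgroups and inverse limits of the isomorphisms. The groups $M_\cc$ and $M'_\cc$ are trivial, so the last isomorphism is the desired one.
\end{proof}

\begin{lemma}\label{lem:free}
If $\mu\colon F\to Q$ is a redundant presentation of a (possibly trivial) group $Q$, then $b\mu\colon bF\to bQ$ is rich.
\end{lemma}

\begin{proof}
The group $bF$ is separable, so its weight is at most $\cc$. Let $\varphi\colon bF\to A$ and $p\colon B\to A$ be given, and put $N=\ker p$. We identify $B$ with the diagonal of $B^I$. For each element $s$ of a basis witnessing redundancy, choose $u_s\in B$ with $p(u_s)=\varphi(s)$. There are distinct basis elements $s_0,s_1,\dots\in\ker\mu$ such that $u_{s_n}$ converges to some $u\in B$.

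A product of $\cc$ separable spaces is separable. So there is a sequence $(\nu_n)$ in $N^I$ which takes each value from a dense set infinitely often. Define $\psi\colon bF\to B^I$ by $\psi(s_n)=u_{s_n}\nu_n$, and by $\psi(s)=u_s$ on the rest of the basis. Then $p\circ\psi_t=\varphi$ for all $t$. The closed subgroup $\psi[\ker b\mu]$ contains $uN^I$, and therefore it contains $N^I$.
\end{proof}

The next lemma supplies solutions of embedding problems on the dynamical side. For a cocycle $c$ and an automorphism $\theta$ of the underlying flow, put $c^\theta(g,z)=c(g,\theta z)$.

\begin{lemma}\label{lem:lift}
Let $W$ be an infinite metrizable minimal flow in which some point has trivial stabilizer. Let $\Theta$ be a countable group acting on $W$ by automorphisms, and let $\Lambda$ be the normal subgroup
\[\{\theta\in\Theta:\theta w\in Gw\text{ for all }w\in W\}.\]
Let $p\colon B\to A$ be an epimorphism of compact metrizable groups with kernel $N$, and let $a\colon G\times W\to A$ be a cocycle. Then there is a cocycle $c=(c_t)_{t\in I}\colon G\times\widehat W\to B^I$ such that:
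\begin{enumerate}
\item $p\circ c_t=a$ for all $t\in I$,
\item whenever $\theta_1,\dots,\theta_m$ lie in distinct cosets of $\Lambda$, the cocycle $(c^{\theta_1},\dots,c^{\theta_m},\bb)$ is $\bigl((N^I)^m\times\{1\}\bigr)$-full on $\widehat W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $W$ has no isolated points, and every invariant Borel subset of it is meagre or comeagre. For $g\neq1$, the fixed point set of $g$ misses a dense orbit, so it is nowhere dense. If a set $\{w:\theta w=gw\}$ has non-empty interior, then it meets every orbit, which implies that $\theta\in\Lambda$. So, by Fact \ref{fact:SWW}, there is a comeagre Borel set $W_0$, invariant under $G$ and $\Theta$, such that:
\begin{itemize}
\item $G$ acts freely on $W_0$,
\item $\theta w\notin Gw$ for $w\in W_0$ and $\theta\in\Theta\setminus\Lambda$,
\item the $G$-orbits in $W_0$ are the orbits of a Borel automorphism $T$.
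\end{itemize}

By freeness, a cocycle on $W_0$ may be viewed as a function of pairs of points in one orbit. We write $a\langle gw,w\rangle=a(g,w)$, and similarly for other cocycles. For $n\geq0$, the \emph{segment} between $w$ and $T^nw$ (in either order) is $\{w,\dots,T^{n-1}w\}$. Every Borel map $f_t\colon W_0\to B$ determines a Borel cocycle $c_t$ on $W_0$ by
\[c_t\langle T^nw,w\rangle=f_t(T^{n-1}w)\cdots f_t(w)=c_t\langle w,T^nw\rangle^{-1}.\]
It lifts $a$ provided that $p(f_t(w))=a\langle Tw,w\rangle$ for all $w$.

\begin{claim}
If $S\subseteq W_0$ is a non-meagre Borel set, then for comeagre many $w\in W_0$ the set $\{n\in\Z:T^nw\in S\}$ is unbounded above and below.
\end{claim}

\begin{proof}[Proof of the claim]
The set $GS$ is comeagre. Let $S'$ consist of the points of $S$ which never return to $S$ under positive powers of $T$. It meets each orbit at most once. If it were comeagre in a non-empty open set $U$, we could take $g\ne1$ with $U\cap g^{-1}U\neq\emptyset$ and get $S'\cap g^{-1}S'\ne\emptyset$, contradicting freeness. So $GS'$ is meagre. The same argument applies to $T^{-1}$.
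\end{proof}

Fix a bi-invariant metric $d$ on $B$, and give $A$ the quotient metric. Fix a Borel section $\zeta\colon A\to B$ of $p$ which preserves the distance to $1$. Fix also a countable dense set $N_0\subseteq N$ and a countable base of non-empty open subsets of $W$.

A \emph{requirement} consists of a basic open set $U$, integers $k\geq2$ and $m,r\geq1$, elements $\theta_1,\dots,\theta_m$ from distinct cosets of $\Lambda$, a function $\nu\colon\{1,\dots,m\}\times2^r\to N_0$, and a rational $\varepsilon>0$. It is \emph{met} if there are $g_1,\dots,g_k\in G$ and non-meagre Borel sets $E_{ij}\subseteq W_0$ ($1\leq i<j\leq k$) such that for all $w\in E_{ij}$ we have $g_iw,g_jw\in U$ and
\begin{equation}\label{eq:req}
d\bigl(c_t\langle g_j\theta_lw,g_i\theta_lw\rangle,\ \nu(l,t|r)\bigr)<\varepsilon\quad\text{for all }l\leq m\text{ and }t\in I.
\end{equation}

There are countably many requirements, and we deal with them one at a time. Initially $f_t(w)=\zeta(a\langle Tw,w\rangle)$ for all $t$. At each stage there is a non-meagre Borel set $S$ of \emph{available} points, initially $W_0$. We change values of $f_t$ only within their cosets of $N$ and only at available points. Those points then become unavailable for good.

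Consider one stage. Take $w\in W_0$ such that $\theta_1w,\dots,\theta_mw$ satisfy the conclusion of the claim for the current $S$. The set of such $w$ is comeagre. The set $\{g:gw\in U\}$ is infinite. By compactness of $A$, it has an infinite subset on which each of the functions $g\mapsto a(g,\theta_lw)$ has oscillation less than $\varepsilon$. For a point $v$ in the orbit of $\theta_lw$, only finitely many points are joined to $v$ by a segment missing $S$. So we can choose $g_1,\dots,g_k$ successively from that infinite subset in such a way that, for all $l$ and $i<j$:
\begin{enumerate}
\item[(a)] $g_iw,g_jw\in U$,
\item[(b)] $d(a\langle g_j\theta_lw,g_i\theta_lw\rangle,1)<\varepsilon$,
\item[(c)] the segment between $g_i\theta_lw$ and $g_j\theta_lw$ contains a point $s_{ijl}\theta_lw\in S$, where $s_{ijl}\in G$.
\end{enumerate}
Choose also a finite set $\Sigma\subseteq G$ such that
\begin{enumerate}
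\item[(d)] each segment in (c) is contained in $\Sigma\theta_lw$.
\end{enumerate}

There are only countably many possible choices of $(g_i)$, $(s_{ijl})$ and $\Sigma$. Hence one choice satisfies (a)--(d) for all $w$ in a non-meagre Borel set $E$. For each $w\in E$, the points $s\theta_lw$ with $s\in\Sigma$ and $l\leq m$ are distinct. So, after intersecting $E$ with a suitable basic open set, we may assume that the sets $s\theta_lE$ are pairwise disjoint. Split $E$ into disjoint non-meagre Borel sets $E_{ij}$ ($i<j$) and $E_*$.

For $w\in E_{ij}$, $l\leq m$ and $t\in I$, redefine $f_t$ at the point $v=s_{ijl}\theta_lw$ so that
\[c_t\langle g_j\theta_lw,g_i\theta_lw\rangle=\zeta\bigl(a\langle g_j\theta_lw,g_i\theta_lw\rangle\bigr)\,\nu(l,t|r).\]
By the disjointness just arranged, $v$ determines $(i,j,l,w)$, and $v$ is the only point of the corresponding segment at which $f_t$ is being redefined. Thus the equation has a unique solution $f_t(v)$, which is a Borel function of $v$. The right-hand side lies in the same coset of $N$ as the old left-hand side, so the new value $f_t(v)$ lies in the same coset as the old one. By (b), we get \eqref{eq:req}.

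Now remove all the sets $\Sigma\theta_lE_{ij}$ from $S$. By (d), later stages will not affect \eqref{eq:req}. The new $S$ contains $s_{1,2,1}\theta_1E_*$, so it is still non-meagre. This completes the stage.

The value at any point is changed at most once. So in the limit we obtain Borel cocycles $c_t$ which lift $a$ and meet all requirements. By Fact \ref{fact:ED}(iii), each function $c_t(g,\cdot)$ induces a continuous function on $\widehat W$, denoted in the same way. The cocycle identity and (1) hold on dense sets, hence everywhere.

For (2), we use Remark \ref{rem:full}(i). Take a non-empty open subset of $\widehat W$. It contains the preimage of a basic open set $U$. Take an open set $V$ meeting $(N^I)^m\times\{1\}$. There are a finite set $I_0\subseteq I$, data $r,\nu,\varepsilon$ as above, and a neighbourhood $O$ of $1$ in $bG$, such that $V$ contains every point $((u_{l,t}),o)$ with $o\in O$ and $d(u_{l,t},\nu(l,t|r))<\varepsilon$ for $l\leq m$, $t\in I_0$. By compactness of $bG$, there is $k\geq 2$ such that any $g_1,\dots,g_k\in G$ satisfy $\bb(g_jg_i^{-1})\in O$ for some $i<j$.

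Take the witnesses for the requirement with these data, and put $g=g_jg_i^{-1}$ for such a pair $i<j$. Then $g_iE_{ij}\subseteq U\cap g^{-1}U$, and the preimage of $g_iE_{ij}$ in $\widehat W$ is non-meagre. So this preimage contains a point at which the finitely many continuous functions $c_t^{\theta_l}(g,\cdot)$ with $t\in I_0$ agree with their Borel originals. By \eqref{eq:req}, the value of our cocycle at $g$ and this point lies in $V$.
\end{proof}

For $\alpha>0$, the flow $X_\alpha$ is usually not a proximal extension of a given metrizable factor. So fullness could be lost on the way from $\widehat W$ to $X_\alpha$. The automorphisms in Lemma \ref{lem:lift} are there to prevent this.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $X=X_\alpha$, $K=K_\alpha$ and $x_*=x_\alpha$. By Proposition \ref{prop:unique} and Lemma \ref{lem:free}, it is enough to show that $\delta\colon K\to bG$ is rich if $\alpha=0$, and that $K\to\{1\}$ is rich if $\alpha>0$. The group $K$ is homeomorphic to a subspace of the separable compact space $Y_\alpha$, so its weight is at most $\cc$. Let epimorphisms $\varphi\colon K\to A$ and $p\colon B\to A$ be given, with $B$ a Lie group. Put $N=\ker p$ and $a=\varphi\circ\sigma_\alpha$.

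Let $\beta<\alpha$. By (ii), $K_\beta$ is uncountable. So there is an infinite sequence of elements $k\in K_\beta$ for which the points $(x_\beta,k)$ lie in distinct $G$-orbits of $Y_\beta$. Using Fact \ref{fact:prox} and Remark \ref{rem:univ}(ii) along the tower, lift the right translations by these elements to automorphisms of $X$. Let $\Theta$ be the countable group generated by these lifts for all $\beta<\alpha$. It is trivial if $\alpha=0$.

Choose a separable unital $C^*$-subalgebra of $C(X)$, invariant under $G$ and $\Theta$, which separates the points of the countable set $G\Theta x_*$ and contains all matrix entries of the functions $a(g,\cdot)$ in a faithful representation of $A$. Its spectrum is a metrizable factor $W$ of $X$ on which $\Theta$ acts and $a$ is defined. By (i), the image of $x_*$ in $W$ has trivial stabilizer. Take $\Lambda$ and $c$ from Lemma \ref{lem:lift}. The canonical map $X\to\widehat W$ commutes with $G$ and $\Theta$.

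For $\beta\leq\alpha$, let $Z_\beta$ be the image of $X$ in $\widehat W\times X_\beta$. In particular, $Z_\alpha\cong X$.

\begin{claim}
Let $\beta\leq\alpha$. If $\theta_1,\dots,\theta_m\in\Theta$ lie in distinct cosets of $\Lambda$, then $(c^{\theta_1},\dots,c^{\theta_m})$ is $(N^I)^m$-full on $Z_\beta$.
\end{claim}

\begin{proof}[Proof of the claim]
We argue by induction on $\beta$, for all tuples simultaneously. The flow $Z_0$ is a proximal extension of $\widehat W$. For limit $\beta$, the flow $Z_\beta$ is a proximal extension of $\varprojlim_{\gamma<\beta}Z_\gamma$. So these cases follow from Lemma \ref{lem:lift}, the induction hypothesis and Remark \ref{rem:full}.

Assume the claim for some $\beta<\alpha$. Put $e=(c^{\theta_1},\dots,c^{\theta_m})$ and $L=(B^I)^m$, and let $z\in Z_\beta$ be the image of $x_*$. The image $Z^+$ of $X$ in $\widehat W\times Y_\beta$ is the orbit closure of $(z,1)$ in $Z_\beta\times_{\sigma_\beta}K_\beta$, and $Z_{\beta+1}$ is a proximal extension of $Z^+$. So it suffices to prove that, for every $n\in(N^I)^m$,
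\begin{equation}\label{eq:goal}
(z,1,1)\sim(z,1,n)\quad\text{in }Z_\beta\times_{(\sigma_\beta,e)}(K_\beta\times L).
\end{equation}

Let $\Theta_\beta$ be the group of those $\theta\in\Theta$ which cover the right translation of $Y_\beta$ by some $k_\theta\in K_\beta$. It acts on $Z_\beta$ without changing the coordinate in $X_\beta$, and $\theta\mapsto k_\theta^{-1}$ is a homomorphism. By the choice of $\Theta$ and $W$, the group $\Theta_\beta$ meets infinitely many cosets of $\Lambda$.

Fix a symmetric, conjugation invariant neighbourhood $O$ of $1$ in $K_\beta$. By compactness, finitely many translates of $\{\theta\in\Theta_\beta:k_\theta\in O\}$ cover $\Theta_\beta$. So this set also meets infinitely many cosets of $\Lambda$. Choose $\theta$ in it outside all the cosets $\theta_l^{-1}\theta_{l'}\Lambda$, and put $k=k_\theta$.

The elements $\theta_1,\dots,\theta_m,\theta_1\theta,\dots,\theta_m\theta$ lie in distinct cosets of $\Lambda$, so the induction hypothesis applies to $(e,e^\theta)$. Hence there is a net $(g_i)$ in $G$ with
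\[g_iz\to z,\qquad e(g_i,z)\to n,\qquad e(g_i,\theta z)\to1.\]
We may assume that $\sigma_\beta(g_i,z)=\sigma_\beta(g_i,\theta z)$ converges to some $\kappa\in K_\beta$. This gives
\[(z,1,1)\sim(z,\kappa,n)\qquad\text{and}\qquad(\theta z,1,1)\sim(\theta z,\kappa,1).\]
Moreover, the image of $\theta x_*$ in $Z^+$ is $(\theta z,k)$, so $(z,1,1)\sim(\theta z,k,u)$ for some $u\in L$. Using right translates of these three relations, we get
\[(z,\kappa,n)\sim(z,1,1)\sim(\theta z,k,u)\sim(\theta z,\kappa k,u)\sim(z,k^{-1}\kappa k,1).\]
Therefore $(z,1,1)\sim(z,\kappa k^{-1}\kappa^{-1}k,n)$, and here $\kappa k^{-1}\kappa^{-1}k\in O^2$. The neighbourhood $O$ can be arbitrarily small and the classes of $\sim$ are closed, so \eqref{eq:goal} follows.
\end{proof}

Regard $c$ as a cocycle on $X$, and put $\psi=\varphi_c\colon K\to B^I$. By Remark \ref{rem:univ}(i), we have $p\circ\psi_t=\varphi_a=\varphi$. By the claim, $N^I\subseteq\psi[K]$. This finishes the proof for $\alpha>0$.

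If $\alpha=0$, then $X$ is a proximal extension of $\widehat W$. So $(c,\bb)$ is $(N^I\times\{1\})$-full on $X$. Thus the image of $(\psi,\delta)$ contains $N^I\times\{1\}$, which means that $N^I\subseteq\psi[\ker\delta]$.
\end{proof}

\begin{corollary}\label{cor:ICC}
If $G$ is a countable ICC group, then $K_\alpha\cong b\F_\infty$ for every $\alpha<\omega_1$. In particular, $K(G)\cong b\F_\infty$.
\end{corollary}

\begin{proof}
Every $X_\alpha$ extends $\Pi(G)$, so Assumption (i) follows from Fact \ref{fact:ICC}(ii). Assumption (ii) holds by induction on $\alpha$.
\end{proof}

Recall that $G$ is \emph{maximally almost periodic} if $\bb$ is injective.

\begin{corollary}\label{cor:MAP}
If $G$ is a countably infinite maximally almost periodic group, then $K_\alpha\cong b\F_\infty$ whenever $1\leq\alpha<\omega_1$.
\end{corollary}

\begin{proof}
For $\alpha\geq1$, the flow $X_\alpha$ extends $Y_0$, and hence the free flow $bG$. The group $K_0$ maps onto the infinite group $bG$. The remaining instances of Assumption (ii) hold by induction.
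\end{proof}

\section{Extensions of ICC groups}\label{sec:ext}

By Fact \ref{fact:ICC}, a countable group $G$ which is not strongly amenable is an extension of the ICC group $Q=G/H$ by its hyper-FC-centre $H$. We fix such a group and determine the contribution of $H$ to $K(G)$.

Put $X=\Pi(G)=\Pi(Q)$ and $K=K(G)$. Let $Y=X\times_\sigma K$ be the universal group extension of the $G$-flow $X$, with base point $y_*=(x_*,1)$. Since $H$ acts trivially on $X$, every cocycle $c\colon G\times X\to L$ yields homomorphisms $\rho_x\colon H\to L$ given by $\rho_x(h)=c(h,x)$. By the cocycle identity,
\begin{equation}\label{eq:rho}
\rho_{gx}(h)=c(g,x)\,\rho_x(g^{-1}hg)\,c(g,x)^{-1}.
\end{equation}

\begin{lemma}\label{lem:conj}
For every cocycle $c\colon G\times X\to L$, the homomorphisms $\rho_x$, $x\in X$, are pairwise conjugate in $L$.
\end{lemma}

\begin{proof}
By compactness, it is enough to prove this in every Lie quotient of $L$. So we may assume that $L$ has a bi-invariant metric $d$. Put
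\[C_\eta(x,x')=\{l\in L:l\rho_x(h)l^{-1}=\rho_{x'}(h)\text{ for all }h\in H_\eta\}.\]
We show by induction on $\eta$ that all these closed sets are non-empty. The case $\eta=0$ is trivial, and limit steps follow by compactness.

Assume the statement for $\eta$, and take a non-empty finite set $\Phi\subseteq H_{\eta+1}$. Define
\[\Delta(x,x')=\min_{l\in C_\eta(x,x')}\ \max_{h\in\Phi}\ d\bigl(l\rho_x(h)l^{-1},\rho_{x'}(h)\bigr).\]
By compactness again, it suffices to prove that $\Delta=0$.

Let $G_1$ be the finite index subgroup of $G$ which centralizes $\Phi$ modulo $H_\eta$, and take $g\in G_1$. By \eqref{eq:rho}, the map $l\mapsto l'=c(g,x')\,l\,c(g,x)^{-1}$ is a bijection from $C_\eta(x,x')$ onto $C_\eta(gx,gx')$. For $h\in\Phi$, write $g^{-1}hg=hh'$ with $h'\in H_\eta$. Then
\begin{align*}
d\bigl(l'\rho_{gx}(h)l'^{-1},\rho_{gx'}(h)\bigr)
&=d\bigl(l\rho_x(h)l^{-1}\rho_{x'}(h'),\ \rho_{x'}(h)\rho_{x'}(h')\bigr)\\
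&=d\bigl(l\rho_x(h)l^{-1},\rho_{x'}(h)\bigr).
\end{align*}
So $\Delta$ is $G_1$-invariant.

Take any $x,x'\in X$. Since $X$ is proximal and $G_1$ has finite index, there are a net $(g_i)$ in $G_1$ and a point $z$ with $g_ix\to z$ and $g_ix'\to z$. Choose $l_i\in C_\eta(z,g_ix)$. After passing to a subnet, $l_i$ converges to some $l\in C_\eta(z,z)$. Replacing $l_i$ by $l_il^{-1}$, we may assume that $l_i\to1$. In the same way we get $l'_i\in C_\eta(z,g_ix')$ with $l_i'\to1$. The elements $l'_il_i^{-1}\in C_\eta(g_ix,g_ix')$ show that $\Delta(g_ix,g_ix')\to0$. Hence $\Delta(x,x')=0$.
\end{proof}

Define $j\colon H\to K$ by $j(h)=\sigma(h,x_*)$, and let $J$ be the closure of $j[H]$. By Remark \ref{rem:univ}(i), every cocycle $c$ on $X$ satisfies
\begin{equation}\label{eq:j}
\varphi_c(j(h))=c(h,x_*)\quad\text{for }h\in H.
\end{equation}
In particular, $\delta(j(h))=\bb(h)$.

The universal group extension $Y_Q$ of the $Q$-flow $X$ is also a group extension of $G$-flows. So the pointed map $Y\to Y_Q$ gives an epimorphism $\pi\colon K\to K(Q)$. The two composites $K\to K(Q)\to bQ$ and $K\to bG\to bQ$ agree, since both come from the unique pointed $G$-map $Y\to bQ$.

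\begin{proposition}\label{prop:J}
\begin{enumerate}
\item If $k\in K$ and $g\in G$ satisfy $\delta(k)=\bb(g)$, then $kj(h)k^{-1}=j(ghg^{-1})$ for all $h\in H$.
\item $\ker\pi=J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $y\in Y$, let $j_y\colon H\to K$ be given by $hy=yj_y(h)$. Explicitly, $j_{(x,k)}(h)=k^{-1}\sigma(h,x)k$. We have
\[j_{y_*}=j,\qquad j_{yk}(h)=k^{-1}j_y(h)k,\qquad j_{gy}(h)=j_y(g^{-1}hg).\]
By Lemma \ref{lem:conj}, the continuous map $y\mapsto j_y$ sends $Y$ onto the set $\Omega\subseteq K^H$ of all $K$-conjugates of $j$. It is a $G$-map for the action $(g\rho)(h)=\rho(g^{-1}hg)$ on $\Omega$.

As a right $K$-space, $\Omega$ is $C\backslash K$, where $C$ is the centralizer of $J$. The action of $G$ commutes with that of $K$, so it is given by a homomorphism from $G$ to the compact group $N_K(C)/C$. Hence there is a $G$-map $bG\to\Omega$ sending $1$ to $j$.

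It follows that $y\mapsto j_y$ factors through the $G$-map $Y\to bG$ sending $y_*$ to $1$. The latter takes $y_*k$ to $\delta(k)$ and $gy_*$ to $\bb(g)$. So $\delta(k)=\bb(g)$ implies $k^{-1}j(h)k=j(g^{-1}hg)$ for all $h\in H$, which is (1).

(2) As $\delta$ is open, $\delta^{-1}[\bb[G]]$ is dense in $K$. So $J$ is normal by (1). By \eqref{eq:j}, $J\leq\ker\pi$, which gives a pointed map $Y/J\to Y_Q$. All the homomorphisms $j_y$ take values in $J$, so $H$ acts trivially on $Y/J$. Thus $Y/J$ is a group extension of the $Q$-flow $X$, and there is a pointed map $Y_Q\to Y/J$. By minimality, these two maps are mutually inverse.
\end{proof}

Let $F$ be the free group on the set $G\times\N$, and define $\mu\colon F\to G$ by $\mu(g,n)=g$. Let
\[\widetilde G=H\rtimes F,\]
where $f\in F$ acts on $H$ as conjugation by $\mu(f)$. The formula $\widetilde\mu(hf)=h\mu(f)$ defines an epimorphism $\widetilde\mu\colon\widetilde G\to G$. The map $hf\mapsto(h\mu(f),f)$ identifies $\widetilde G$ with the fibre product $G\times_QF$.

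\begin{theorem}\label{thm:general}
Let $G$ be a countable group which is not strongly amenable. Then there is an isomorphism of topological groups $\chi\colon b(H\rtimes F)\to K(G)$ with $\delta\circ\chi=b\widetilde\mu$.
\end{theorem}

\begin{proof}
The composite $F\to G\to Q$ is a redundant presentation. By Theorem \ref{thm:main} and Fact \ref{fact:ICC}(ii), there is an isomorphism $\iota\colon bF\to K(Q)$ compatible with the maps onto $bQ$.

For each basis element $s$ of $F$, choose $k_s\in K$ with $\pi(k_s)=\iota(s)$. The elements $\delta(k_s)$ and $\bb(\mu(s))$ have the same image in $bQ$. The kernel of $bG\to bQ$ is the closure of $\bb[H]$, which is $\delta[J]$. So, after multiplying $k_s$ by an element of $J=\ker\pi$, we also have $\delta(k_s)=\bb(\mu(s))$.

By Proposition \ref{prop:J}(1), the assignments $h\mapsto j(h)$ and $s\mapsto k_s$ define a homomorphism $\widetilde G\to K$. It extends to $\chi\colon b\widetilde G\to K$, and $\delta\circ\chi=b\widetilde\mu$. Let $\widetilde J$ be the closure of the image of $H$ in $b\widetilde G$. Then $\chi[\widetilde J]=J$, and the induced map from $b\widetilde G/\widetilde J=bF$ to $K/J=K(Q)$ is $\iota$. Hence $\chi$ is onto and $\ker\chi\leq\widetilde J$.

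It remains to show that $\chi$ is injective on $\widetilde J$. Choose a metrizable factor $W$ of $X$ which separates the points of $Qx_*$. As in the proof of Lemma \ref{lem:lift}, there is an invariant comeagre Borel set $W_0\subseteq W$ on which $Q$ acts freely, with the same orbits as a Borel automorphism $T$. Write $Tw=q_ww$ with $q_w\in Q$, and lift $q_w$ to $F$ by a fixed section of $F\to Q$. Taking products along segments, we get a Borel cocycle $\lambda\colon Q\times W_0\to F$ such that $\lambda(q,w)$ maps to $q$. Then
\[\widetilde\lambda(g,w)=(g,\lambda(gH,w))\in G\times_QF=\widetilde G\]
is a Borel cocycle for $G$, and $\widetilde\lambda(h,w)=h$ for $h\in H$.

Let $\tau\colon b\widetilde G\to U(n)$ be any representation. By Fact \ref{fact:ED}(iii), $\tau\circ\widetilde\lambda$ induces a continuous cocycle $c\colon G\times X\to U(n)$, and $c(h,x)=\tau(h)$ for all $h\in H$ and $x\in X$. By \eqref{eq:j}, the homomorphisms $\varphi_c\circ\chi$ and $\tau$ agree on $H$, and so on $\widetilde J$. Therefore $\ker\chi\leq\ker\tau$. Since $\tau$ was arbitrary, $\ker\chi$ is trivial.
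\end{proof}

Together with the equality $K(G)=bG$ for strongly amenable groups, this answers the first part of Question \ref{q:main}. The other two parts are answered by the next corollary, in which $G$ is again an arbitrary countable group.

\begin{corollary}\label{cor:char}
The following conditions are equivalent:
\begin{enumerate}
\item $G$ is strongly amenable,
\item $\delta\colon K(G)\to bG$ is injective,
\item the map $\bar f\colon K(G)\to G^*/{G^*}^{000}$ from \eqref{eq:KP} is injective.
\end{enumerate}
If they fail, then $\ker\delta$ contains a retract of $K(G)$ isomorphic to $b\F_\infty$. In that case, every separable compact group is the structure group of a group extension of $\Pi(G)$ which has no non-trivial equicontinuous factor.
\end{corollary}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. By \cite[Corollary 0.3]{KP1}, injectivity of $\bar f$ implies ${G^*}^{000}={G^*}^{00}$, so (3)$\Rightarrow$(2).

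Suppose that (1) fails. The subgroup $F_1\leq F$ generated by $\{1\}\times\N$ is a retract of $\widetilde G$ contained in $\ker\widetilde\mu$. By Theorem \ref{thm:general}, $bF_1$ is a retract of $K(G)$ contained in $\ker\delta$. In particular, (2) fails.

Any separable compact group $L$ is a quotient of $bF_1$. So there is $\psi\colon K(G)\to L$ with $\psi[\ker\delta]=L$. Then $(\psi,\delta)$ maps $K(G)$ onto $L\times bG$. By Remark \ref{rem:univ}(i), the product of the flows $\Pi(G)\times_{\psi\circ\sigma}L$ and $bG$ is minimal, so they have no non-trivial common factor. This is enough, because every minimal equicontinuous flow is a factor of $bG$.
\end{proof}

\section{Examples}\label{sec:examples}

We first compute $K(G)$ for some familiar groups, and then turn to the higher levels of the tower.

\subsection{Generalized Bohr compactifications}

\begin{example}
The lamplighter group $(\Z/2\Z)\wr\Z$ and the group of finitely supported even permutations of $\N$ are amenable and ICC. So both have $K(G)\cong b\F_\infty$, although the second one has trivial Bohr compactification. For these groups ${G^*}^{000}={G^*}^{00}$ by \cite{KP2}, so $\ker\bar f=\ker\delta$, and this kernel contains a copy of $b\F_\infty$. Thus the isomorphism theorems of \cite{CS,HK} fail without NIP or tameness, even after the Ellis group is replaced by its largest Hausdorff quotient.
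\end{example}

\begin{example}
Non-abelian free groups of countable rank, $\SL_3(\Z)$ and all countably infinite simple groups are ICC. So they have the same generalized Bohr compactification as the lamplighter group. In particular, the isomorphism type of $K(G)$ does not detect amenability, property (T), finite generation or residual finiteness.
\end{example}

\begin{example}
Let $G$ be a central extension of a countable ICC group by a countable abelian group $C$. Then
\[K(G)\cong bC\times b\F_\infty,\]
independently of the class of the extension. For instance, $K(\SL_2(\Q))\cong\Z/2\Z\times b\F_\infty$. The braid group on three strands is a central extension of $\PSL_2(\Z)$ by $\Z$, so its generalized Bohr compactification is $b\Z\times b\F_\infty$.
\end{example}

\begin{proof}
Here $H=C$ and $\widetilde G=C\times F$. Apply Theorem \ref{thm:general} and the fact that Bohr compactification commutes with finite products.
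\end{proof}

Countability of $G$ is essential in our use of Fact \ref{fact:SWW}, and we have no results for larger groups.

\begin{question}
Let $G$ be an uncountable discrete group acting freely on $\Pi(G)$. Must $K(G)$ be the Bohr compactification of a free group?
\end{question}

\subsection{Higher levels of the PI tower}

\begin{example}
Let $G$ be a countably infinite abelian group, for instance $\Z$. It is strongly amenable and maximally almost periodic. By Corollary \ref{cor:MAP},
\[K_0=bG\qquad\text{and}\qquad K_\alpha\cong b\F_\infty\quad\text{for }1\leq\alpha<\omega_1.\]
In particular, $\E'/\E''\cong b\F_\infty$ for the Ellis group $\E$ of $\beta\Z$. More generally, Theorem \ref{thm:general} and Corollary \ref{cor:MAP} determine all the groups $K_\alpha$, $\alpha<\omega_1$, for every countably infinite residually finite group.
\end{example}

Assumption (i) of Theorem \ref{thm:main} may fail above the bottom level. For example, suppose that $G$ is nilpotent and $g\ne1$ is a central element with $\bb(g)=1$. Then $g$ acts on $X_1=\Pi(bG)$ as an automorphism over $bG$, and hence trivially. Our results do not determine $K_1$ in such a case.

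\begin{question}
How does the hyper-FC-centre of a general countable group contribute to the groups $K_\alpha$ with $\alpha\geq1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Au} J. Auslander, \emph{Minimal flows and their extensions}, North-Holland Math. Stud. 153, North-Holland, 1988.

\bibitem{BHH} L. Bary-Soroker, D. Haran, D. Harbater, \emph{Permanence criteria for semi-free profinite groups}, Math. Ann. 348 (2010).

\bibitem{CS} A. Chernikov, P. Simon, \emph{Definably amenable NIP groups}, J. Amer. Math. Soc. 31 (2018).

\bibitem{EGS} R. Ellis, S. Glasner, L. Shapiro, \emph{Proximal-isometric (PI) flows}, Adv. Math. 17 (1975).

\bibitem{FJ} M. Fried, M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem{FTV} J. Frisch, O. Tamuz, P. Vahidi Ferdowsi, \emph{Strong amenability and the infinite conjugacy class property}, Invent. Math. 218 (2019).

\bibitem{Gl} S. Glasner, \emph{Proximal flows}, Lecture Notes in Math. 517, Springer, 1976.

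\bibitem{GTWZ} E. Glasner, T. Tsankov, B. Weiss, A. Zucker, \emph{Bernoulli disjointness}, Duke Math. J. 170 (2021); arXiv:1901.03406.

\bibitem{GW} E. Glasner, B. Weiss, \emph{A generic distal tower of arbitrary countable height over an arbitrary infinite ergodic system}, arXiv:2005.06780.

\bibitem{Gle} A. M. Gleason, \emph{Projective topological spaces}, Illinois J. Math. 2 (1958).

\bibitem{GKS} V. Golodets, V. Kulagin, S. Sinel'shchikov, \emph{Orbit properties of pseudo-homeomorphism groups of a perfect Polish space and their cocycles}, in: Descriptive set theory and dynamical systems, London Math. Soc. Lecture Note Ser. 277, Cambridge Univ. Press, 2000.

\bibitem{HK} D. M. Hoffmann, K. Krupi\'nski, \emph{On tame amenable flows and generalized Newelski's conjecture}, arXiv:2610.33830.

\bibitem{JP} R. Jones, W. Parry, \emph{Compact abelian group extensions of dynamical systems II}, Compositio Math. 25 (1972).

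\bibitem{KM} A. S. Kechris, B. D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem{KP1} K. Krupi\'nski, A. Pillay, \emph{Generalised Bohr compactification and model-theoretic connected components}, Math. Proc. Cambridge Philos. Soc. 163 (2017); arXiv:1406.7730.

\bibitem{KP2} K. Krupi\'nski, A. Pillay, \emph{Amenability, definable groups, and automorphism groups}, Adv. Math. 345 (2019); arXiv:1612.07560.

\bibitem{SWW} D. Sullivan, B. Weiss, J. D. M. Wright, \emph{Generic dynamics and monotone complete $C^*$-algebras}, Trans. Amer. Math. Soc. 295 (1986).

\end{thebibliography}

\end{document}
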